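\documentclass[10pt]{article}
\usepackage[centering,a4paper,bottom=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\renewenvironment{abstract}{\footnotesize\begin{quote}\textbf{Abstract.}~}{\end{quote}}

\title{Optimal shapes and kink energy of two-component vesicles\\ with strong line tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the shapes of least energy in the spontaneous curvature model for two-component vesicles when line tension dominates bending. No symmetry is assumed. Above an explicit critical volume, almost minimisers converge to two spherical caps that meet at a kink along a circle; below it, the length of the interface tends to zero. We compute the energy of the kink and, for the model that admits creases, the exact threshold at which minimisers use them. The proof rests on a sharp isoperimetric inequality for two surfaces with a common boundary.
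\end{abstract}

\section{Introduction and Result}

The shape of a closed lipid bilayer is governed by its curvature energy. For a vesicle with two lipid phases, J\"ulicher and Lipowsky \cite{JL96} add a multiple of the interface length to the bending energies of the phases, and they prescribe the two areas and the enclosed volume. Their surfaces are $C^1$, whereas observed vesicles often look like two pieces of spheres joined at a sharp crease \cite{BHW03}. Helmers proposed to admit such kinks at a cost proportional to their angle. He derived this cost from a phase field model, first for planar curves \cite{H11} and then for surfaces of revolution \cite{H13}.

The rigorous theory has concentrated on existence and approximation. Minimisers exist among axisymmetric membranes \cite{CMV13} and among curvature varifolds \cite{BLS20}, and diffuse interface limits are studied in \cite{H15,OR23,LMO24}. These works do not identify the minimisers. In particular they leave open whether minimisers have kinks, and whether the customary assumption of rotational symmetry is justified. For small bending rigidity, Allain and Ben Amar \cite{AB06} describe equilibria as two spherical caps joined by an elastic boundary layer; their analysis is formal and presupposes the symmetry.

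In this paper we prove that this picture describes the global minimisers among surfaces of arbitrary shape, both with and without creases. We also find the energy of the kink and decide when a true crease forms.

Fix a genus $g\geq0$, a number $N\in\{1,2,\dots,\infty\}$ and $A_1,A_2,V>0$. A \emph{membrane} is a closed connected oriented surface $\Sigma$ of genus $g$ with the following data: a union $\Gamma'$ of finitely many, and at most $N$, disjoint smooth closed curves; a phase $1$ or $2$ for each component of $\Sigma\sm\Gamma'$; and a continuous map $x\colon\Sigma\to\R^3$ that is a smooth immersion of each component up to its boundary. Self-intersections are allowed. We write $\Sigma_1,\Sigma_2$ for the phases and $\Gamma\subset\Gamma'$ for their common boundary; the other curves are the ghost interfaces of \cite{H11}. Let $\nu$ be the unit normal, $H$ and $K$ the sum and the product of the principal curvatures, and $\vartheta\in[0,\pi]$ the angle between the one-sided normals on $\Gamma'$. We require
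\[
|\Sigma_1|=A_1,\qquad |\Sigma_2|=A_2,\qquad \tfrac13\int_\Sigma x\cdot\nu\,dA=V,
\]
and we denote by $m_\eps$ the infimum of
\begin{equation}\label{eq:energy}
\E_\eps=\eps^2\sum_{i=1,2}\int_{\Sigma_i}a_i(H-C_i)^2+b_iK\,dA+\int_{\Gamma'}\sigma+\eps\hat\sigma\vartheta\,ds .
\end{equation}
Here $a_i,\sigma>0$, $C_i,b_i\in\R$ and $\hat\sigma\in(0,\infty]$, with $\infty\cdot0=0$. Finite $\hat\sigma$ gives the energy of Helmers, and $\hat\sigma=\infty$ that of J\"ulicher and Lipowsky. We assume that there is $b\in\R$, with $b=0$ if $\hat\sigma<\infty$, such that
\begin{equation}\label{eq:moduli}
0\leq\beta_i:=2a_i+b_i-b<2a_i\quad(i=1,2),\qquad\text{and}\qquad N<\infty\ \text{ unless }\beta_1=\beta_2=0 .
\end{equation}
For finite $\hat\sigma$ the inequalities read $-2a_i\leq b_i<0$, which contains the range in \cite{H13}. For $\hat\sigma=\infty$ they read $-2a_1<b_1-b_2<2a_2$, and $N=\infty$ is allowed whenever $2a_1+b_1=2a_2+b_2$, for instance for equal moduli.

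Next we describe the limit shape. A spherical cap of area $A$ over a disc of area $D$ encloses with the disc the volume $v(A,D)=\frac16(A+2D)\sqrt{(A-D)/\pi}$. Two caps of areas $A_1,A_2$ on opposite sides of the disc form a sphere when $D=D_*:=A_1A_2/(A_1+A_2)$. On $[0,\infty)^3$, with $D_*=0$ if $A_1A_2=0$, define
\[
F(A_1,A_2,D)=v(A_1,D\wedge D_*)+v(A_2,D\wedge D_*).
\]
As $D$ grows from $0$ to $D_*$, $F$ increases strictly from the volume $V_b$ of two balls to the volume $V_s$ of one ball,
\[
V_b=\frac{A_1^{3/2}+A_2^{3/2}}{6\sqrt\pi},\qquad V_s=\frac{(A_1+A_2)^{3/2}}{6\sqrt\pi}.
\]
For $V_b<V<V_s$ let $r>0$ solve $F(A_1,A_2,\pi r^2)=V$. Let $S_1^0$ and $S_2^0$ be the caps of areas $A_1$ and $A_2$ above and below the circle $\gamma^0(t)=r(\cos t,\sin t,0)$, oriented by the outer normal. Denote their radii by $R_1,R_2$, the distance of their centres by $R_0$, and the angle between their normals along the circle by $\theta\in(0,\pi)$. Finally, set
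\begin{equation}\label{eq:kink}
\lambda_i=\frac{\sigma R_i}{rR_0},\qquad w_i=4\sqrt{2a_i\lambda_i},\qquad
e(t)=w_1+w_2-\sqrt{w_1^2+w_2^2+2w_1w_2\cos(t/2)} .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:moduli} and $V_b<V<V_s$. Then the following holds as $\eps\to0$.
\begin{itemize}
\item[(i)] The least energy satisfies
\[
m_\eps=2\pi r\Big(\sigma+\eps\min_{0\leq t\leq\theta}\big(e(\theta-t)+\hat\sigma t\big)\Big)+o(\eps).
\]
\item[(ii)] For any membranes with $\E_\eps\leq m_\eps+O(\eps)$ there are rigid motions after which the phases converge to $S_1^0$ and $S_2^0$ as currents, with convergence of mass. One component of $\Gamma$, parametrised with constant speed, has $H^1$ distance $O(\sqrt\eps)$ from $\gamma^0$. All other curves in $\Gamma'$ have total length $O(\eps)$.
\item[(iii)] If $\E_\eps=m_\eps+o(\eps)$, then $\int_\Gamma|\vartheta-\vartheta_*|\,ds\to0$, where $\vartheta_*$ is the unique minimiser in (i). This angle is positive if and only if $\hat\sigma<e'(\theta)$.
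\end{itemize}
If instead $0<V<V_b$, then $m_\eps=O(\eps^2)$, and membranes with $\E_\eps\leq m_\eps+O(\eps^2)$ have $|\Gamma'|=O(\eps^2)$.
\end{theorem}

The shape in (ii) is selected by the following inequality, in which $\M$ denotes mass and $\Vol$ the enclosed algebraic volume.

\begin{theorem}\label{thm:iso}
Let $S_0,S_1,S_2$ be compactly supported integral $2$-currents in $\R^3$ such that $\partial S_0=\partial S_1=-\partial S_2$. Then
\begin{equation}\label{eq:isoD}
\Vol(S_1+S_2)\leq F\big(\M(S_1),\M(S_2),\M(S_0)\big).
\end{equation}
In particular, with $A_i=\M(S_i)$ and $L=\M(\partial S_1)$,
\begin{equation}\label{eq:isoL}
\Vol(S_1+S_2)\leq F\big(A_1,A_2,L^2/4\pi\big).
\end{equation}
If $0<L^2<4\pi D_*$, equality in \eqref{eq:isoL} holds only for two spherical caps on opposite sides of a circle.
\end{theorem}

Before turning to the proofs we make some remarks. First, a kink appears in the limit even if all membranes are smooth. Its energy $e(\theta)$ is not a material constant, because it depends on the tensions $\lambda_i$ created by the constraints. Unlike the cost in \cite{H11}, $e$ is strictly convex. A crease therefore takes over only a part $\vartheta_*<\theta$ of the angle, and only below the threshold in (iii). For $A_1=A_2$ and $a_1=a_2=a$ we have $\lambda_i=\lambda=\sigma/(R_1\sin\theta)$, and the threshold is $2\sqrt{2a\lambda}\,\sin(\theta/4)$.

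Second, Theorem \ref{thm:iso} is closely related to Lawlor's weighted double bubble theorem \cite{L14}. The two caps and their disc form a standard double bubble with weights $R_1,R_2,R_0$. When $S_0$ cuts the enclosed region into two chambers, \eqref{eq:isoD} is essentially a dual form of that theorem. We need the inequality for a spanning surface that may cross the membrane. From \cite{L14} we borrow the idea of comparing with all model shapes at once. We replace its symmetry and Gauss map arguments by a monotonicity formula centred on the common boundary, in the spirit of \cite{S93,EWW02}; this needs no regularity theory. The proof of Theorem \ref{thm:main} uses a selection principle as in \cite{CL12}, and the trick of Modica and Mortola \cite{MM77} for the normal, which Miura \cite{M20} applied to the tangent angle of elastic curves.

Finally, the theorem concerns all almost minimisers. We do not claim that $m_\eps$ is attained or that minimisers are exactly symmetric for $\eps>0$, and we do not treat $V=V_b$. The proof shows that (ii), the case $V<V_b$ and the estimate $m_\eps=2\pi r\sigma+O(\eps)$ hold for every $N$ under the weaker condition $|\beta_i|<2a_i$. The coefficient of $\eps$ outside \eqref{eq:moduli} is left open.

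\section{Proof of Theorem \ref{thm:iso}}

Currents are integral, and compactly supported unless stated otherwise; see \cite{F69}. We identify a $2$-current $S$ with the vector measure $\nu\|S\|$, so that $S(Y)=\int Y\cdot\nu\,d\|S\|$. Every $2$-cycle has the form $\partial f$ with $f\in BV(\R^3;\Z)$, where $\partial f(Y)=\int f\dv Y$, and $\Vol(\partial f)=\int f$. The isoperimetric inequality gives
\begin{equation}\label{eq:classical}
\int|f|\leq\frac{\M(\partial f)^{3/2}}{6\sqrt\pi}.
\end{equation}

For $D=\pi r^2<D_*$ the cap of area $A_i$ has height $h_i=\sqrt{(A_i-D)/\pi}$ and radius $R_i=A_i/(2\pi h_i)$. Its centre lies at signed distance $z_i=h_i-R_i=(h_i^2-r^2)/(2h_i)$ from the disc. The condition $D<D_*$ is equivalent to $h_1h_2>r^2$, so $R_0=z_1+z_2>0$. A direct computation yields
\begin{equation}\label{eq:F}
\partial_{A_i}F=\frac{R_i}{2},\qquad \partial_DF=\frac{R_0}{2},\qquad
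\frac{A_1}{R_1}+\frac{A_2}{R_2}=2\pi(R_0+R_1+R_2).
\end{equation}
For $D\geq D_*$ we have $F=(A_1+A_2)^{3/2}/(6\sqrt\pi)$. Thus $F$ is continuous and nondecreasing in each variable.

\subsection{The test vector field}

For $y\in\R^3$ and $\delta>0$ let
\[
X_y(x)=\frac{x-y}{|x-y|^2+\delta^2},\qquad k_y(x)=\frac{2\delta^2}{(|x-y|^2+\delta^2)^2}.
\]
The divergence of $X_y$ along a plane with normal $\nu$ is
\begin{equation}\label{eq:div}
\dv X_y-\nu\cdot DX_y\,\nu=k_y+2(X_y\cdot\nu)^2 .
\end{equation}

\begin{lemma}\label{lem:density}
For every $2$-current $S$ and $\|\partial S\|$-almost every $y$ we have $\liminf_{\delta\to0}\int k_y\,d\|S\|\geq\pi$.
\end{lemma}

\begin{proof}
At almost every $y$ the blow-up of $\partial S$ is a line with multiplicity at least one, say in direction $e_1$. Let $\phi\in C_c^\infty(B_1)$ satisfy $|(\partial_2\phi,\partial_3\phi)|\leq1$. The form $\omega=\rho\,\phi((x-y)/\rho)\,dx_1$ has $|d\omega|\leq1$, so
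\[
\|S\|(B_\rho(y))\geq|\partial S(\omega)|\geq\rho^2\Big(\int\phi(te_1)\,dt-o(1)\Big)\qquad\text{as }\rho\to0 .
\]
Letting $\phi$ approximate $(\sqrt{1-x_1^2}-|(x_2,x_3)|)_+$ we find $\liminf\|S\|(B_\rho(y))/(\pi\rho^2)\geq1/2$. The kernel $k_y$ is radially decreasing and has integral $2\pi$ over each plane through $y$. The claim follows from the layer cake formula and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:length}
Let $\Gamma$ be a $1$-current with unit tangent $\tau$, and let $X=\int X_y\,d\|\Gamma\|(y)$. Then $\int\tau\cdot DX\,\tau\,d\|\Gamma\|\geq0$.
\end{lemma}

\begin{proof}
Write $w=x-y$, $p=|w|^2+\delta^2$, $\tau=\tau(x)$ and $\tau'=\tau(y)$. Then $DX_y(x)=G(w):=(p\,\mathrm{Id}-2w\otimes w)/p^2$. After symmetrisation in $x$ and $y$ the integral in question is the double integral of
\[
\frac{p-(w\cdot\tau)^2-(w\cdot\tau')^2}{p^2}
=(\tau\cdot\tau')\,\tau\cdot G(w)\tau'+\frac{\det(w,\tau,\tau')^2+\delta^2|\tau\times\tau'|^2}{p^2}.
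\]
Here we used the Gram formula for the squared determinant. Moreover,
\[
G=\tfrac12D^2\log p=-\tfrac12\int_0^\infty e^{-s\delta^2}D^2\big(e^{-s|w|^2}\big)\,\frac{ds}{s},
\]
and $-D^2e^{-s|w|^2}$ has a positive semidefinite Fourier transform. Hence $\iint d\mu(x)\cdot G(x-y)\,d\mu(y)\geq0$ for every finite vector measure $\mu$. We apply this to $\mu=\tau_j\tau\|\Gamma\|$ and sum over $j=1,2,3$.
\end{proof}

\subsection{The inequality}

Suppose that \eqref{eq:isoD} fails for some triple, and let $B$ be a closed ball containing its supports. For suitable $c>1$ and $\eta>0$ the functional
\[
\mathcal G=\Vol(S_1+S_2)-c\,F(A_1,A_2,D)-\eta L
\]
is positive at this triple. Here $A_i=\M(S_i)$, $D=\M(S_0)$ and $L=\M(\partial S_0)$. We maximise $\mathcal G$ among all triples supported in $B$ with $\partial S_0=\partial S_1=-\partial S_2$.

In $B$ the volume is at most $C(A_1+A_2)$, whereas $F\geq(A_1^{3/2}+A_2^{3/2})/(6\sqrt\pi)$. So $\mathcal G>0$ bounds $A_1$, $A_2$ and $L$, and by \eqref{eq:classical} it forces $D<D_*$. The compactness theorem of Federer and Fleming and the monotonicity of $F$ provide a maximiser. Its boundary $\Gamma=\partial S_0$ is not zero, since otherwise \eqref{eq:classical}, applied to $S_1$ and $S_2$, would give $\mathcal G\leq0$. Hence $0<D<D_*$, and \eqref{eq:F} applies.

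Let $X$ be as in Lemma \ref{lem:length}. For small $t>0$ the point $x-tX(x)$ is a convex combination of $x$ and points of $B$. We may therefore push the maximiser forward by the diffeomorphism $x\mapsto x-tX(x)$, and $\mathcal G$ does not increase. Differentiating at $t=0$ gives
\[
c\sum_{i=0}^2\frac{R_i}{2}\int\dv_{S_i}X\,d\|S_i\|+\eta\int\tau\cdot DX\,\tau\,d\|\Gamma\|\leq\sum_{i=1}^2\int X\cdot\nu\,d\|S_i\| .
\]
We drop the second term by Lemma \ref{lem:length} and insert \eqref{eq:div}. For $i=1,2$ we use $s-cR_is^2\leq1/(4cR_i)$ with $s=X_y\cdot\nu$, and for $i=0$ we drop the square. This leaves
\[
c\sum_{i=0}^2\frac{R_i}{2}\iint k_y\,d\|S_i\|\,d\|\Gamma\|(y)\leq\frac{L}{4c}\Big(\frac{A_1}{R_1}+\frac{A_2}{R_2}\Big).
\]
By Lemma \ref{lem:density} and Fatou's lemma the lower limit of the left side as $\delta\to0$ is at least $\frac{c\pi}{2}L(R_0+R_1+R_2)$. By \eqref{eq:F} the right side equals $\frac{\pi}{2c}L(R_0+R_1+R_2)$. This contradicts $c>1$ and proves \eqref{eq:isoD}.

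By Almgren's theorem \cite{A86}, a $1$-cycle of mass $L>0$ bounds a current of mass at most $L^2/4\pi$, and one of smaller mass unless it is a round circle of multiplicity one. This gives \eqref{eq:isoL}.

\subsection{The case of equality}

If equality holds in \eqref{eq:isoL} and $0<L^2<4\pi D_*$, then $\partial S_1$ is a round circle because $\partial_DF>0$. Theorem \ref{thm:iso} now follows from the next lemma for a constant sequence.

\begin{lemma}\label{lem:caps}
Let $S_i^0$ be the caps with data $A_1,A_2,V$. If $\partial T_i^n=\partial S_i^0$, $\limsup_n\M(T_i^n)\leq A_i$ and $\Vol(T_1^n+T_2^n)=V$, then $T_i^n\to S_i^0$ and $\M(T_i^n)\to A_i$.
\end{lemma}

\begin{proof}
Let $B_i$ be the ball whose boundary contains $S_i^0$, and put $S_i^c=\partial B_i-S_i^0$. Then $T_i^n+S_i^c=\partial f_i^n$ with
\[
\limsup_n\M(\partial f_i^n)\leq4\pi R_i^2,\qquad\int f_1^n+\int f_2^n=|B_1|+|B_2|.
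\]
By \eqref{eq:classical} we get $\int f_i^n\to|B_i|$ and $\M(\partial f_i^n)\to4\pi R_i^2$, and hence $\M(T_i^n)\to A_i$.

We drop the index $i$ and set $E_k=\{f^n\geq k\}$. The coarea formula and the isoperimetric inequality give
\[
\int f^n\leq|E_1|^{1/3}\sum_{k\geq1}|E_k|^{2/3}\leq|E_1|^{1/3}\big(|B|^{2/3}+o(1)\big).
\]
Thus $\liminf|E_1|\geq|B|$. So $E_1$ carries all of the perimeter up to $o(1)$, and the other level sets are negligible. By the stability of the isoperimetric inequality \cite{FMP08} there are $y_n$ with $\|f^n-1_{B+y_n}\|_{L^1}\to0$. Since the masses converge, $\|\partial f^n\|$ concentrates on $\partial B+y_n$. The nonnegative measure $\|T^n\|+\|S^c\|-\|\partial f^n\|$ has total mass $o(1)$, so $\|S^c\|$ concentrates on $\partial B+y_n$ as well. A cap determines its sphere, and therefore $y_n\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the compactness of membranes of low energy, continue with the lower bound and end with the constructions. Let $L_0=2\pi r$ and $L=|\Gamma|$, and let $S_i$ be the current induced by $\Sigma_i$. Then $\M(S_i)\leq A_i$ and $\Vol(S_1+S_2)=V$. The letter $C$ denotes constants independent of $\eps$ and of the parameter $\delta$ introduced below.

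Since $H^2=|D\nu|^2+2K$, we have
\[
Q_i:=a_iH^2+(b_i-b)K=a_i|D\nu|^2+\beta_iK\geq\big(a_i-\tfrac12|\beta_i|\big)|D\nu|^2 .
\]
The term $b\int_\Sigma K$ is constant: either $b=0$, or $\vartheta=0$ and the Gauss--Bonnet theorem applies. Hence
\begin{equation}\label{eq:basic}
\E_\eps\geq\eps^2\sum_{i=1,2}\int_{\Sigma_i}Q_i\,dA-C\eps^2\big(1+\|D\nu\|_{L^2}\big)+\int_{\Gamma'}\sigma+\eps\hat\sigma\vartheta\,ds .
\end{equation}
In particular $\E_\eps\geq\sigma|\Gamma'|-C\eps^2$. In the next two subsections we assume $V_b<V<V_s$ and consider a sequence of membranes with $\eps\to0$ and $\E_\eps\leq\sigma L_0+C\eps$. The index $\eps$ is suppressed.

\subsection{Equi-coercivity}

\begin{lemma}\label{lem:compact}
We have $L_0\leq L\leq|\Gamma'|\leq L_0+C\eps$ and $\|D\nu\|_{L^2}^2\leq C/\eps$. After rigid motions the following holds.
\begin{itemize}
\item[(a)] The longest component of $\Gamma=\partial\Sigma_1$ has a constant speed parametrisation $\gamma$ over $[0,2\pi]$ with $\|\gamma-\gamma^0\|_{H^1}\leq C\sqrt\eps$. The rest of $\Gamma'$ has length at most $C\eps$.
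\item[(b)] There are currents $T_1,T_2$ with $T_1+T_2=S_1+S_2$ and $\M(T_i-S_i)\leq C\eps^{7/6}$, such that $\partial T_1$ is a smooth curve $\tilde\gamma$ of length at most $L$, and $\tilde\gamma\to\gamma^0$ in $C^{1,1/8}$.
\item[(c)] $S_i\to S_i^0$ and $\M(S_i)\to A_i$, and the same holds for $T_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_1\geq L_2\geq\dots$ be the lengths of the components of $\Gamma$. Parametrise the $j$-th one with constant speed as $\sum_nc_ne^{int}$, $c_n\in\mathbb C^3$. The area $D_j$ of its harmonic extension to the unit disc is at most half the Dirichlet integral, so
\begin{equation}\label{eq:hurwitz}
D_j\leq\pi\sum|n||c_n|^2\leq\pi\sum n^2|c_n|^2=L_j^2/4\pi .
\end{equation}
Inequality \eqref{eq:isoD}, with $S_0$ the sum of these discs, gives $\sum D_j\geq\pi r^2$. Thus $L_1L\geq\sum L_j^2\geq L_0^2$. It follows that $L\geq L_0$, and \eqref{eq:basic} yields the bounds on $|\Gamma'|$ and $D\nu$. Then $L_1\geq L_0-C\eps$, the other curves have total length at most $C\eps$, and $\sum_{j\geq2}D_j\leq C\eps^2$.

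For $j=1$ both ends of \eqref{eq:hurwitz} are now $\pi r^2+O(\eps)$. Hence $\sum_{|n|\geq2}n^2|c_n|^2\leq C\eps$, and $\gamma$ is within $C\sqrt\eps$ in $H^1$ of a curve $c_0+p\cos t+q\sin t$. As $|\gamma'|=r+O(\eps)$, we find that $|p|-r$, $|q|-r$ and $p\cdot q$ are $O(\sqrt\eps)$. This proves (a).

Let $\tilde\gamma$ be the partial Fourier sum of $\gamma$ over $|n|\leq\eps^{-2/3}$. Its length is at most $(2\pi\int|\gamma'|^2)^{1/2}=L_1$. By (a) and the Cauchy--Schwarz inequality,
\[
\|\tilde\gamma-\gamma^0\|_{C^{1,1/8}}\leq C\eps^{1/2}(\eps^{-2/3})^{5/8}=C\eps^{1/12},\qquad
\|\gamma-\tilde\gamma\|_{L^2}\leq C\eps^{7/6}.
\]
The linear homotopy between $\tilde\gamma$ and $\gamma$ thus has area at most $C\eps^{7/6}$. Together with the discs for $j\geq2$ it forms a current $U$ with $\partial U=\partial S_1-\tilde\gamma$. We take $T_1=S_1-U$ and $T_2=S_2+U$.

A further homotopy of area $o(1)$ moves the boundary to $\gamma^0$, and Lemma \ref{lem:caps} gives (c).
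\end{proof}

\subsection{Lower bound inequality}

\subsubsection{The area stored in the layer}

Near the kink the normal of a membrane deviates from that of the caps. We show that the area spent in this way makes the interface longer, with the sharp constant. To this end we discount that area by an anisotropic integrand.

Let $\xi_i\in C_c^\infty(\R^3;\R^3)$ satisfy $|\xi_i|\leq1$ and coincide with the outer radial unit field near the sphere that contains $S_i^0$. Let $\psi_i$ be a smooth cut-off with values in $[0,1]$, equal to $1$ near this sphere and supported where $\xi_i$ is radial and of unit length. On the support of $\psi_i$ let $\theta_i=\angle(\nu,\xi_i)$. Fix a small $\delta>0$ and define
\[
W_\delta(t)=(1-\delta)(1-\cos t-3\delta)_+,\qquad\X_i=\int_{\Sigma_i}\psi_iW_\delta(\theta_i)\,dA .
\]
Terms $o(\cdot)$ refer to $\eps\to0$ at fixed $\delta$.

We use the small excess regularity theory for almost minimal currents, due to Bombieri \cite{B82} in the interior and to Duzaar and Steffen \cite{DS02} up to the boundary. For an integrand $\Psi(x,\nu)$ we write $\Psi(T)=\int\Psi(x,\nu)\,d\|T\|$. The form we need is the following.

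\begin{lemma}\label{lem:reg}
Let $\Psi$ be positively $1$-homogeneous in $\nu$, smooth for $\nu\neq0$ and independent of $x$ for large $|x|$. Assume that $\Psi-\delta|\nu|$ is nonnegative and convex in $\nu$. Let $T^n$ be integer rectifiable $2$-currents of finite mass such that, for a fixed $\Lambda$,
\begin{equation}\label{eq:almost}
\Psi(T^n)\leq\Psi(T^n+Z)+\Lambda\rho\,\M(Z)
\end{equation}
for every cycle $Z$ supported in a ball of radius $\rho$. Let $S$ be a smooth compact embedded surface with boundary. Suppose that $\partial T^n$ are curves of multiplicity one converging to $\partial S$ in $C^{1,\alpha}$, that $T^n\to S$, and that $\M(T^n)\to\M(S)$. Then for large $n$ the $T^n$ are compact $C^1$ surfaces of multiplicity one, and they converge to $S$ in $C^1$ up to the boundary.
\end{lemma}

This is the sequential version of the $\eps$-regularity theorems in \cite{DS02}. Indeed, $\Psi$ is elliptic by Jensen's inequality, and \eqref{eq:almost} implies almost minimality with a linear modulus. The lower density bound for such currents makes the supports converge. In a small fixed cylinder about a point of $S$, the current $T^n$ then projects with multiplicity one onto a disc or onto one side of the projected boundary, and its excess is small by the convergence of mass. The theorems of \cite{DS02} represent it in a smaller cylinder as a $C^1$ graph whose gradient has a modulus of continuity independent of $n$.

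\begin{lemma}\label{lem:excess}
We have $\sigma(L-L_0)\geq\lambda_1\X_1+\lambda_2\X_2-o(\eps)$. In particular $\X_i=O(\eps)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the integrand.} For $u\in\Sp^2$ and $\nu\in\R^3$ let
\[
k(\nu,u)=\int_{\Sp^2}\max\big\{Y\cdot\nu: Y\in\Sp^2,\ \angle(Y,\zeta)\leq2\delta\big\}\,\phi(\zeta\cdot u)\,d\zeta ,
\]
where $\phi(\zeta\cdot u)$ is a smooth probability density in $\zeta$ that vanishes for $\angle(\zeta,u)>\delta$. The function $k$ is convex and $1$-homogeneous in $\nu$. It is smooth in $u$ and invariant under simultaneous rotations, hence smooth for $\nu\neq0$. Moreover,
\[
\nu\cdot u\leq k\leq\min\{|\nu|,\ \nu\cdot u+3\delta|\nu|\},\qquad\text{and}\qquad k=|\nu|\ \text{ if }\angle(\nu,u)\leq\delta .
\]
We drop the index $i$ until Step 3 and put
\[
\Phi(x,\nu)=|\nu|-(1-\delta)\psi(x)\big(|\nu|-k(\nu,\xi(x))\big),\qquad\Psi=\Phi-(1-\delta)\,\nu\cdot\xi .
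\]
Then $\Psi$ satisfies the assumptions of Lemma \ref{lem:reg}, $|\Phi|\leq|\nu|$, and $\Phi\leq1-\psi W_\delta(\angle(\nu,\xi))$ for unit $\nu$. Since $\Phi$ is subadditive in $\nu$, the current $T$ from Lemma \ref{lem:compact} satisfies
\begin{equation}\label{eq:PhiT}
\Phi(T)\leq A-\X+C\eps^{7/6}.
\end{equation}

\emph{Step 2: a regular competitor.} Fix $\Lambda>\max\{\|\dv\xi\|_\infty,2/R\}$. We minimise
\[
\Phi(T+\partial f)+\Lambda\int|f|=\Psi(T+\partial f)+(1-\delta)T(\xi)+\int(1-\delta)f\dv\xi+\Lambda|f|
\]
over $f\in BV(\R^3;\Z)$. The right side is coercive in $BV$ and lower semicontinuous under $L^1_{\mathrm{loc}}$ convergence, so a minimiser $f$ exists. Let $T'=T+\partial f$. If $\partial f'$ is supported in a ball of radius $\rho$, then $\int|f'|\leq\frac\rho3\M(\partial f')$. Comparing $f$ with $f+f'$ shows that $T'$ satisfies \eqref{eq:almost}.

Next we compare with $f=0$ and use $\Phi\geq\nu\cdot\xi+\delta(|\nu|-\nu\cdot\xi)$. This gives
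\[
A+o(1)\geq\Phi(T')+\Lambda\int|f|\geq T(\xi)+\delta\big(\M(T')-T'(\xi)\big)+\big(\Lambda-\|\dv\xi\|_\infty\big)\int|f| .
\]
Here $T(\xi)\to S^0(\xi)=A$. Hence $\int|f|\to0$, $T'\to S^0$ and $\M(T')\to A$. By Lemma \ref{lem:reg}, for small $\eps$ the normal of $T'$ is everywhere within the angle $\delta$ of $\xi$. Therefore $\Phi(T')=\M(T')$, and \eqref{eq:PhiT} yields
\[
\M(T')\leq A-d,\qquad d:=\X+\Lambda\int|f|-C\eps^{7/6}.
\]
Note that $d\to0$, because $\M(T')\to A$.

\emph{Step 3: conclusion.} The currents $T_1'$ and $T_2'$ have boundaries $\pm\tilde\gamma$. From \eqref{eq:isoL}, \eqref{eq:F} and $L^2/4\pi=\pi r^2+r(L-L_0)+O(\eps^2)$ we obtain
\begin{align*}
V-\sum_i\int|f_i|&\leq F(A_1-d_1,A_2-d_2,L^2/4\pi)\\
&=V-\sum_i\frac{R_i}{2}d_i+\frac{rR_0}{2}(L-L_0)+o(|d_1|+|d_2|+\eps).
\end{align*}
The terms with $f_i$ are absorbed, since $\Lambda R_i/2>1$. Thus $\sum_i(R_i+o(1))\X_i\leq rR_0(L-L_0)+o(\eps)$. As $L-L_0\leq C\eps$, the lemma follows.
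\end{proof}

\subsubsection{The Gauss curvature term}

Fix a smooth $1$-form $\omega$, compactly supported in the interior of $\{\psi_1=\psi_2=1\}$, such that $|\omega|\leq1$ and $\omega((\gamma^0)')=r$. By Lemma \ref{lem:compact}(a),
\begin{equation}\label{eq:omega}
\omega(\gamma')\to r\quad\text{in }L^2(0,2\pi).
\end{equation}

\begin{lemma}\label{lem:gauss}
There are $\Omega_i\subset\Sigma_i$ with $|\Sigma_i\sm\Omega_i|\leq C\delta\eps$ and
\[
\int_{\Sigma_i}Q_i\,dA\geq a_i\int_{\Omega_i}|D\nu|^2\,dA-o(1/\eps).
\]
\end{lemma}

\begin{proof}
If $\beta_i=0$, take $\Omega_i=\Sigma_i$. Otherwise $N<\infty$. Cut $\Sigma_i$ along $\Gamma'$ to obtain a compact Riemannian surface $P$ with at most $2N$ boundary curves. Let $d$ be the intrinsic distance to $\partial P$, let $P_t=\{d>t\}$, and let $\ell(t)$ be the length of $\partial P_t$. The inequality of Fiala and Hartman \cite{Ha64}, see also \cite[Chapter 4]{SST03}, states that for almost every $t$ the set $P_t$ has piecewise smooth boundary and
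\begin{equation}\label{eq:hartman}
\ell(t)\leq\ell(0)+\int_0^t\Big(\int_{P_s}K\,dA-2\pi\chi(P_s)\Big)ds .
\end{equation}
Each component of $P\sm P_s$ meets $\partial P$ and has Euler characteristic at most one. Hence $\chi(P_s)\geq\chi(P)-2N\geq-C$. Moreover $\ell(0)\leq L_0+C\eps$ and $\int|K|\leq C/\eps$. So $\ell(t)\leq C$ for almost all $t\leq\eps$, and $|P\sm P_t|\leq Ct$ by the coarea formula.

Choose $t\in(\delta\eps/2,\delta\eps)$ as in \eqref{eq:hartman} and set $\Omega_i=P_t$. Stokes' theorem on $P\sm P_t$ and \eqref{eq:omega} give
\[
\ell(t)\geq\Big|\int_{\partial P}\omega\Big|-C\delta\eps=L_0-o(1).
\]
For $\eta=\min\{d/t,1\}$ we infer from \eqref{eq:hartman} that
\[
\int_P\eta K\,dA=\frac1t\int_0^t\int_{P_s}K\,dA\,ds\geq\frac{\ell(t)-\ell(0)}{t}-C\geq-o(1/\eps).
\]
Since $Q_i\geq0$ and $\beta_i\geq0$, the claim follows from $Q_i\geq\eta Q_i=a_i\eta|D\nu|^2+\beta_i\eta K$.
\end{proof}

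\subsubsection{The energy of the layer}

We insert Lemmas \ref{lem:excess} and \ref{lem:gauss} into \eqref{eq:basic} and apply Young's inequality. This gives
\begin{equation}\label{eq:young}
\frac{\E_\eps-\sigma L_0}{\eps}\geq\sum_{i=1,2}\sqrt{a_i\lambda_i}\int_{\Omega_i}2\psi_i\sqrt{W_\delta(\theta_i)}\,|D\nu|\,dA+\int_\gamma\hat\sigma\vartheta\,ds-o(1).
\end{equation}
Replacing $\Omega_i$ by $\Sigma_i$ changes the right side by at most $C(\delta\eps)^{1/2}\|D\nu\|_{L^2}\leq C\sqrt\delta$.

Let $G_\delta(t)=2\int_0^t\sqrt{W_\delta}$. As $W_\delta$ is nondecreasing on $[0,\pi]$, we have $G_\delta\leq2\pi\sqrt{W_\delta}$. On each smooth piece of $\Sigma_i$ the form $G_\delta(\theta_i)\omega$ is Lipschitz, and $|\nabla\theta_i|\leq|D\nu|+C$ on the support of $\omega$. We apply Stokes' theorem on these pieces. The curves other than $\gamma$ contribute $O(\eps)$, so
\begin{equation}\label{eq:stokes}
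\int_\gamma G_\delta(\theta_i)\,\omega\leq\int_{\Sigma_i}2\psi_i\sqrt{W_\delta(\theta_i)}\,|D\nu|\,dA+C\int_{\Sigma_i}\psi_i\sqrt{W_\delta(\theta_i)}\,dA+C\eps .
\end{equation}
The second integral on the right is at most $C\sqrt{\X_i}=o(1)$.

As $\delta\to0$, the function $\sqrt{a_i\lambda_i}\,G_\delta(t)$ converges uniformly to $w_i(1-\cos(t/2))$. For $t\in[0,\pi]$ the function $e$ from \eqref{eq:kink} satisfies
\begin{equation}\label{eq:infconv}
e(t)=\min\Big\{\sum_{i=1,2}w_i\big(1-\cos(t_i/2)\big): t_1,t_2\geq0,\ t_1+t_2=t\Big\},
\end{equation}
because the maximum of $\sum w_i\cos(t_i/2)$ is the modulus of $w_1+w_2\exp(\mathrm{i}t/2)$. In particular, $e$ is increasing and strictly convex on $[0,\pi]$. Since $\gamma\to\gamma^0$ uniformly, the triangle inequality on $\Sp^2$ gives
\[
\theta_1+\theta_2+\vartheta\geq\angle(\xi_1,\xi_2)=\theta-o(1)\quad\text{uniformly along }\gamma .
\]
We combine this with \eqref{eq:omega} and \eqref{eq:young}--\eqref{eq:infconv}, and let first $\eps$ and then $\delta$ tend to zero. The result is
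\begin{equation}\label{eq:lower}
\liminf_{\eps\to0}\Big(\frac{\E_\eps-\sigma L_0}{\eps}-r\int_0^{2\pi}e\big((\theta-\vartheta)_+\big)+\hat\sigma\vartheta\,dt\Big)\geq0 ,
\end{equation}
where $\vartheta$ is evaluated along $\gamma$.

\subsection{Upper bound inequality}

\subsubsection{The kink}

Fix $t\in[0,\theta]$, with $t=0$ if $\hat\sigma=\infty$, and let $t_1+t_2=\theta-t$ be optimal in \eqref{eq:infconv}. Let $\varphi_i\colon[0,\infty)\to[0,t_i]$ be smooth and nonincreasing, equal to $t_i$ near $0$, and zero for large arguments. We can choose it so that
\[
I_i:=\int_0^\infty a_i\varphi_i'^2+\lambda_i(1-\cos\varphi_i)\,ds
\]
is arbitrarily close to $w_i(1-\cos(t_i/2))$, by approximating the solution of $\sqrt{a_i}\,\varphi'=-\sqrt{\lambda_i(1-\cos\varphi)}$.

In the meridian half-plane the two caps leave the point $(r,0)$ in the directions $u_1=(z_1,r)/R_1$ and $u_2=(z_2,-r)/R_2$. These enclose the angle $\pi-\theta$ and satisfy
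\begin{equation}\label{eq:balance}
\lambda_1u_1+\lambda_2u_2=(\sigma/r)\,e_r,\qquad e_r=(1,0).
\end{equation}
Let $\zeta_1,\zeta_2$ be unit speed curves starting at a common point $\zeta_0$, where $\zeta_i'(s)$ is $u_i$ turned away from the other direction by the angle $\varphi_i(s)$. Together they form a convex curve of total turning $\theta<\pi$. It has a corner of angle $t$ at $\zeta_0$ and is smooth if $t=0$. We choose $\zeta_0$ so that its straight ends lie on the rays $\R_+u_i$. Then, for $s_0$ large and $s\geq s_0-1$,
\begin{equation}\label{eq:di}
\zeta_i(s)=(s-d_i)u_i,\qquad d_i=\int_0^\infty(1-\cos\varphi_i)\,ds-\zeta_0\cdot u_i .
\end{equation}

To keep the constraints we vary the caps. Let $q=(A_1',A_2',r')$ be within $O(\eps)$ of $q_0=(A_1,A_2,r)$. Let $\alpha_1,\alpha_2$ parametrise by arc length the meridian circles of the caps with data $q$, starting at $(r',0)$ along the caps. The map
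\[
\Theta_q(s_1u_1+s_2u_2)=\alpha_1(s_1)+\alpha_2(s_2)-(r',0)
\]
is a diffeomorphism near the origin. It sends the two rays to the two arcs, and $D\Theta_q=\mathrm{Id}+O(\eps)$ at distance $O(\eps)$ from the origin. We replace $\alpha_i([0,\eps(s_0-d_i)])$ by $\Theta_q(\eps\zeta_i([0,s_0]))$ and rotate about the axis.

To obtain genus $g$, take a fixed embedded surface of genus $g$ that is planar outside a ball. Scale it by $\eps$ and insert it at the pole of the first cap by a vertical shear. This changes area and volume by $O(\eps^2)$ and the bending integral by $O(1)$.

The resulting embedded surface has one interface. Its areas and volume depend continuously on $q$ and equal
\[
A_i'+2\pi r\eps d_i+O(\eps^2),\qquad F(A_1',A_2',\pi r'^2)+O(\eps^2).
\]
The map $q\mapsto(A_1',A_2',F(A_1',A_2',\pi r'^2))$ has an invertible differential at $q_0$. By Brouwer's fixed point theorem and \eqref{eq:F}, the three constraints hold for some $q$ with
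\[
A_i'=A_i-2\pi r\eps d_i+o(\eps),\qquad r'=r+\eps\,\frac{R_1d_1+R_2d_2}{R_0}+o(\eps).
\]
The interface has radius $r'+\eps\zeta_0\cdot e_r+O(\eps^2)$. From \eqref{eq:balance} and \eqref{eq:di} we get
\begin{align*}
\sigma L&=\sigma L_0+2\pi r\eps\Big(\sum_i\lambda_id_i+\frac\sigma r\,\zeta_0\cdot e_r\Big)+o(\eps)\\
&=\sigma L_0+2\pi r\eps\sum_i\lambda_i\int_0^\infty(1-\cos\varphi_i)\,ds+o(\eps).
\end{align*}
In the layer one principal curvature is $\pm\varphi_i'/\eps+O(1)$, and the other is bounded. The crease angle is $t+O(\eps)$, and it vanishes if $t=0$. Altogether
\[
\E_\eps=\sigma L_0+2\pi r\eps\,(I_1+I_2+\hat\sigma t)+o(\eps),
\]
which gives the upper bound in (i).

Consequently, the membranes in (ii) and (iii) satisfy $\E_\eps\leq\sigma L_0+C\eps$. Part (ii) is Lemma \ref{lem:compact}, and \eqref{eq:lower} gives the lower bound in (i). For $\hat\sigma=\infty$ part (iii) is trivial. Otherwise $t\mapsto e((\theta-t)_+)+\hat\sigma t$ is strictly convex on $[0,\theta]$ and strictly increasing on $[\theta,\pi]$. It thus has a unique minimiser $\vartheta_*$, which is positive exactly if $\hat\sigma<e'(\theta)$. If $\E_\eps=m_\eps+o(\eps)$, then (i) and \eqref{eq:lower} force $\vartheta\to\vartheta_*$ in measure along $\gamma$. As $\vartheta$ is bounded and $|\Gamma\sm\gamma|\to0$, part (iii) follows.

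\subsubsection{The bud}

It remains to treat $0<V<V_b$. Write $V=V_1+V_2$ with $0<V_i<A_i^{3/2}/(6\sqrt\pi)$. Start from a nearly round smooth convex surface with a flat disc at one pole, compress it along the axis and rescale. In this way we obtain a surface of area $A_2$ and volume $V_2$. We also obtain a family, smooth in $p\in[-1,1]$, of surfaces of area $A_1$ whose volume is less than $V_1$ at $p=-1$ and greater than $V_1$ at $p=1$.

Dilate the two surfaces by factors $s_1,s_2$ near $1$, and let their flat discs face each other at distance $\eps^2$. Join them by a fixed neck scaled by $\eps^2$, with the interface at its waist, and add $g$ handles of the same size. The surgery changes the areas and the volume by $O(\eps^4)$. By the Poincar\'e--Miranda theorem, applied to $(s_1,s_2,p)$ in a box that is thin in $s_1$ and $s_2$, the constraints can be met for small $\eps$.

The bending integrals of these smooth membranes are bounded, and their interfaces have length $O(\eps^2)$. Hence $m_\eps\leq C\eps^2$. Together with $\E_\eps\geq\sigma|\Gamma'|-C\eps^2$ this completes the proof of Theorem \ref{thm:main}.\qed

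\end{document}
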